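\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assertion}[equation]{Assertion}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mk}{\mathrm{M}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\rL}{\widetilde{\mathcal L}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rHH}{\widetilde{HH}}
\newcommand{\rHC}{\widetilde{HC}}
\newcommand{\rD}{\widetilde{\Delta}}

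\title{The reduction of the string bracket by an exact couple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuribayashi, Naito, Wakatsuki and Yamaguchi proved that the BV operator on the reduced loop homology is exact precisely when the reduced $S$-action is trivial, and that the string bracket then reduces to the loop product and the BV operator. We derive both results from an induction on the degree in one long exact sequence. The argument needs neither a Sullivan model nor a decomposition theorem for cyclic homology, and it covers classifying spaces and other Gorenstein spaces. We also make explicit a term of degree zero in the reduction, and give short proofs of the results on positive weights and on the higher BV-exactness.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected oriented closed manifold and $LM$ its free loop space, on which the circle acts by rotating loops. Chas and Sullivan \cite{CS} constructed the loop product on $H_*(LM)$ and transported it to the equivariant homology $H_*^{S^1}(LM)$ along the Gysin sequence of the bundle
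\[
S^1\to ES^1\times LM \xrightarrow{\ p\ } ES^1\times_{S^1}LM .
\]
The resulting operation is the {\it string bracket}. The same sequence produces the Batalin--Vilkovisky (BV) operator $\Delta'$ on $H_*(LM)$.

F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV} described the rational string bracket by means of Sullivan models. An analogous bracket for the classifying space of a compact Lie group is due to Chataur and Menichi \cite{CM}, and the string topology of Gorenstein spaces \cite{FT09} contains both settings. In \cite{KNWY}, Kuribayashi, Naito, Wakatsuki and Yamaguchi call a space {\it BV-exact} if its reduced BV operator $\rD'$ has kernel equal to image, and they show that the brackets of such a space can be computed non-equivariantly. For manifolds, their result reads as follows.

\begin{assertion}\label{assertion}
A simply-connected closed manifold $M$ is BV-exact if and only if the $S$-action on $\rH^*_{S^1}(LM;\Q)$ is trivial. In that case
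\[
H_*^{S^1}(LM;\Q)\cong \ker\rD'\oplus H_*(BS^1;\Q),
\]
and the string bracket is obtained, up to sign, by taking the loop product on $\ker \rD'$ and applying the BV operator and the augmentation.
\end{assertion}

The substantial step is to deduce the triviality of the $S$-action from the BV-exactness. In \cite[Section 4]{KNWY}, this is done on a Sullivan model of $LM$. The proof uses a word-length decomposition of the model, the acyclicity of its suspension derivation, three auxiliary results on proper exact sequences of complexes, and a smaller model for the cyclic complex due to Vigu\'e-Poirrier. A second proof, in \cite[Section 7]{KNWY}, analyzes a spectral sequence of the same model. The reduction is then obtained from a decomposition theorem for cyclic homology \cite{KY}. We know of no other proof.

The purpose of this note is to replace all of this with a diagram chase in homology. In Connes' exact sequence, the BV-exactness implies at once that $\im S=\im S^2$. Since $S$ shifts the degree and the negative cyclic homology is bounded on one side, $S$ must vanish. The dual chase applies directly to the Gysin sequence in homology, and the reduction follows by substituting into the definition of the bracket. These arguments use no hypothesis of commutativity, simple connectivity, finite type or characteristic zero.

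The technique is classical. It amounts to passing to the derived couple in the sense of Massey \cite{Ma}, and Connes \cite{Co} already treated his sequence as an exact couple. Our model is the familiar way in which the Bockstein spectral sequence bounds the order of torsion; see \cite{Br}. What we add is the observation that this technique alone proves the reduction theorem.

The plan is as follows. Section \ref{sect:results} states the results, and Section \ref{sect:prelim} collects the standard facts on the exact sequences. The proofs are in Section \ref{sect:proofs}. Section \ref{sect:example} shows by an example that the augmentation in Assertion \ref{assertion} cannot be omitted, and Section \ref{sect:higher} treats the higher BV-exactness. Statements of \cite{KNWY} are numbered as in the arXiv version, and none of them is used in our proofs.

\subsection{List of notations}
A tilde always indicates a reduced group or map.

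\begin{center}
\begin{tabular}{|c|l|}
\hline
$S$, $\pi$, $\beta$ & the maps in Connes' exact sequence \eqref{eq:Connes}\\
$c$, $\Mk$, $p_*$ & the maps in the Gysin sequence \eqref{eq:Gysin}\\
$\Delta=\pi\beta$ & the BV operator on the Hochschild homology\\
$\Delta'=\Mk p_*$ & the BV operator on the loop homology\\
$\bullet$, $\odot$ & the loop product and the dual loop coproduct\\
\hline
\end{tabular}
\end{center}

\section{String brackets described in terms of the BV operator}\label{sect:results}

Coefficients lie in a field $\K$, of any characteristic unless we say otherwise. For a pointed space $X$, the Gysin sequence has the form
\begin{equation}\label{eq:Gysin}
\cdots\to H_{n+2}^{S^1}(LX)\xrightarrow{\ c\ }H_{n}^{S^1}(LX)\xrightarrow{\ \Mk\ }H_{n+1}(LX)\xrightarrow{\ p_*\ }H_{n+1}^{S^1}(LX)\to\cdots ,
\end{equation}
and the BV operator is $\Delta'=\Mk p_*$. If $X$ is an oriented closed manifold of dimension $d$, the string bracket is
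\begin{equation}\label{eq:bracket}
[a,b]=(-1)^{|a|-d}p_*(\Mk a\bullet \Mk b);
\end{equation}
see \cite[Section 6]{CS}.

By a {\it connected DGA} we mean a differential graded algebra $\Omega=\bigoplus_{i\leq 0}\Omega_i$ with $\Omega_0=\K$ and differential of degree $-1$. Cochain algebras are regraded by $\Omega_{-i}=\Omega^i$. The Hochschild homology and the negative cyclic homology of $\Omega$ are related by Connes' exact sequence
\begin{equation}\label{eq:Connes}
\cdots\to HC^-_{n+2}(\Omega)\xrightarrow{\ S\ }HC^-_{n}(\Omega)\xrightarrow{\ \pi\ }HH_n(\Omega)\xrightarrow{\ \beta\ }HC^-_{n+1}(\Omega)\to\cdots .
\end{equation}
We put $\Delta=\pi\beta$. The map $\beta$ factors through the cyclic homology as $\beta=B_{HC}\circ I$. Moreover, $HH_*=\rHH_*\oplus\K$ and $HC_*^-=\rHC{}^-_*\oplus\K[u]$, where $|u|=-2$; see Section \ref{sect:HC}.

\begin{defn}[{\cite[Definition 2.9]{KNWY}}]
A connected DGA $\Omega$ is {\it BV-exact} if $\ker\rD=\im\rD$ in $\rHH_*(\Omega)$. A simply-connected space is {\it BV-exact} if its minimal Sullivan model is.
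\end{defn}

The first part of the following theorem contains \cite[Theorem 2.11]{KNWY}.

\begin{thm}\label{thm:BV-S}
{\em (i)} A connected DGA $\Omega$ is BV-exact if and only if $S=0$ on $\rHC{}^-_*(\Omega)$.

\noindent
{\em (ii)} For a pointed space $X$, one has $\ker\rD'=\im\rD'$ in $\rH_*(LX)$ if and only if $c=0$ on $\rH^{S^1}_*(LX)$.
\end{thm}

To state the reduction, put
\[
Q=(\rHH_*(\Omega)/\im\rD)\oplus\K[u],
\]
where the class $[a]$ of $a$ is given degree $|a|+1$. Define maps $q\colon HH_*(\Omega)\to Q$ and $\Delta^+\colon Q\to HH_*(\Omega)$ by
\[
q(a+\lambda)=([a],0)\quad\text{and}\quad \Delta^+([a],f)=\Delta a+f(0)
\]
for $a\in\rHH_*(\Omega)$, $\lambda\in\K$ and $f\in\K[u]$.

\begin{thm}\label{thm:main}
Let $\Omega$ be a connected DGA which is BV-exact, or equivalently, whose reduced $S$-action is trivial. Then each map in the composite
\[
\Xi\colon Q\xrightarrow{I\oplus 1}\rHC_*(\Omega)\oplus\K[u]\xrightarrow{B_{HC}\oplus 1}\rHC{}^-_*(\Omega)\oplus\K[u]=HC_*^-(\Omega)
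\]
is an isomorphism. Moreover, with $\Omega$ omitted from the notation, the following hold.

\noindent
{\em (i)} For every product $\odot$ on $HH_*$, the diagram below commutes.
\[
\xymatrix@C42pt@R18pt{
Q^{\otimes2}\ar[r]^-{\Delta^+\otimes\Delta^+}\ar[d]_{\Xi\otimes\Xi}^{\cong}
& HH_*^{\otimes 2}\ar[r]^-{\odot}\ar@{=}[d]
& HH_*\ar[r]^-{q}\ar@{=}[d]
& Q\ar[d]^{\Xi}_{\cong}\\
(HC_*^-)^{\otimes2}\ar[r]^-{\pi\otimes\pi}
& HH_*^{\otimes 2}\ar[r]^-{\odot}
& HH_*\ar[r]^-{\beta}
& HC_*^-
}
\]
{\em (ii)} For every coproduct $\bullet^\vee$ on $HH_*$, the diagram below commutes.
\[
\xymatrix@C42pt@R18pt{
Q\ar[r]^-{\Delta^+}\ar[d]_{\Xi}^{\cong}
& HH_*\ar[r]^-{\bullet^\vee}\ar@{=}[d]
& HH_*^{\otimes 2}\ar[r]^-{q\otimes q}\ar@{=}[d]
& Q^{\otimes2}\ar[d]^{\Xi\otimes\Xi}_{\cong}\\
HC_*^-\ar[r]^-{\pi}
& HH_*\ar[r]^-{\bullet^\vee}
& HH_*^{\otimes 2}\ar[r]^-{\beta\otimes\beta}
& (HC_*^-)^{\otimes2}
}
\]
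\end{thm}

Here a product or a coproduct is just a homogeneous linear map. Suppose that $\K$ has characteristic zero and that $\Omega$ is the minimal model of a simply-connected Gorenstein space. Taking for $\odot$ and $\bullet^\vee$ the dual loop coproduct and the dual loop product of \cite{FT09}, we obtain \cite[Theorem 2.7]{KNWY}; the lower rows are, by definition, the dual string cobracket and the dual string bracket. One may equally insert the operations of \cite{CM} for a classifying space and of \cite{CS} for a manifold, through Jones' isomorphisms $\Theta_1$ and $\Theta_2$ recalled in Section \ref{sect:Gysin}.

We turn to the statement in homology, which is \cite[Theorem 2.15]{KNWY}. The map $LM\to *$ induces
\[
\kappa\colon H_*^{S^1}(LM)\to H_*(BS^1)
\quad\text{and}\quad
\varepsilon\colon H_*(LM)\to\K=H_0(BS^1).
\]

\begin{thm}\label{thm:brackets}
Let $M$ be a connected oriented closed manifold of dimension $d$ with $\ker\rD'=\im\rD'$. Then
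\[
\Phi=(\Mk,\kappa)\colon H_*^{S^1}(LM)\to\ker\rD'\oplus H_*(BS^1)
\]
is an isomorphism. If $\Phi(a)=(x,f)$ and $\Phi(b)=(y,g)$, then
\begin{equation}\label{eq:reduction}
\Phi[a,b]=(-1)^{|a|-d}\bigl(\Delta'(x\bullet y),\ \varepsilon(x\bullet y)\bigr).
\end{equation}
If $M$ is simply-connected and $\K$ has characteristic zero, then the hypothesis is equivalent to the BV-exactness of $M$, and $\Phi$ is the dual of $\Theta_2\circ\Xi$.
\end{thm}

On $\ker\Delta'$, the loop bracket is $\{x,y\}=(-1)^{|x|-d}\Delta'(x\bullet y)$, where $|x|$ is the unshifted degree. Since $|x|=|a|+1$, the first component of \eqref{eq:reduction} is $-\{x,y\}$. This gives the following form of \cite[Corollary 2.16]{KNWY}.

\begin{cor}\label{cor:loop}
Under the hypothesis of Theorem \ref{thm:brackets}, the summand $H_*(BS^1)$ is central, and $-\Mk$ identifies the quotient Lie algebra $H_*^{S^1}(LM)/H_*(BS^1)$ with $\ker\rD'$ endowed with the loop bracket.
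\end{cor}

\begin{rem}\label{rem:unit}
In the diagrams of \cite{KNWY}, the maps $\Delta^+$ and $(\Delta',\varepsilon)$ are labeled simply $\Delta$ and $\Delta'$. The term $f(0)$ in $\Delta^+$ is forced by $\pi(1)=1$, and it is used in the computation in \cite[Example 5.1]{KNWY}. Its dual $\varepsilon$ affects only brackets of degree zero, but it is needed there; see Example \ref{ex:spheres}.
\end{rem}

A minimal model $(\wedge V,d)$ admits {\it positive weights} if $V$ has an additional grading by positive integers whose multiplicative extension is preserved by $d$. For a formal space, the sum of the two degrees in the bigraded model \cite[Section 3]{HS} is such a grading. Thus the next result, \cite[Theorem 2.21]{KNWY}, shows that the reduction applies to all simply-connected formal spaces, and in particular to classifying spaces of compact connected Lie groups.

\begin{thm}\label{thm:weights}
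If the minimal model of a simply-connected space admits positive weights, then the space is BV-exact.
\end{thm}

\section{Preliminaries}\label{sect:prelim}

\subsection{Hochschild and cyclic homology}\label{sect:HC}
General references are \cite{J} and \cite{L}. Let $\Omega$ be a connected DGA and $C=\bigoplus_{k\geq0}\Omega\otimes(\Omega/\K)^{\otimes k}$ its normalized Hochschild complex, with differential $b$ and Connes' operator $B$. A tensor $(w_0,\dots,w_k)$ has degree $k+\sum_i|w_i|$, so $C$ vanishes in positive degrees. Hence a homogeneous power series in $u$ over $C$ is a polynomial. The groups $HH_*$, $HC^-_*$, $HC_*^{\per}$ and $HC_*$ are therefore the homologies of
\[
C=C[u]/uC[u],\qquad C[u],\qquad C[u,u^{-1}],\qquad C[u,u^{-1}]/uC[u]
\]
with respect to $b+uB$. In particular, since localization is exact,
\begin{equation}\label{eq:facts}
HC_n^-=0\ \text{ for } n>0,\qquad\text{and}\qquad HC^{\per}_*=HC^-_*[u^{-1}].
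\end{equation}

Consider the morphism of short exact sequences
\[
\xymatrix@C20pt@R14pt{
0\ar[r]&C[u]\ar[r]^-{u}\ar@{=}[d]&C[u]\ar[r]\ar[d]&C\ar[r]\ar[d]&0\\
0\ar[r]&C[u]\ar[r]^-{u}&C[u,u^{-1}]\ar[r]&C[u,u^{-1}]/uC[u]\ar[r]&0.
}
\]
The upper row yields \eqref{eq:Connes}, in which $S$ is the multiplication by $u$ and $\Delta=\pi\beta$ is induced by $B$. The lower row yields the exact sequence
\begin{equation}\label{eq:per}
\cdots\to HC_n^{\per}\to HC_n\xrightarrow{B_{HC}}HC^-_{n+1}\to HC^{\per}_{n-1}\to\cdots .
\end{equation}
The right vertical map induces $I$, and $\beta=B_{HC}\circ I$ by the naturality of connecting maps.

The unit and the augmentation $\K\to\Omega\to\K$ split $C$ as $\widetilde C\oplus\K$, compatibly with $b$ and $B$. The reduced groups are those of $\widetilde C$, and \eqref{eq:Connes}, \eqref{eq:facts} and \eqref{eq:per} hold for them as well. On the summands $\K[u]\subset HC^-_*$ and $\K\subset HH_*$, we have $\pi(f)=f(0)$ and $\beta=0$.

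\subsection{The Gysin sequence}\label{sect:Gysin}
The constant loop at the base point of $X$ gives equivariant maps $*\to LX\to *$. They split \eqref{eq:Gysin} into the Gysin sequence of a point and an exact sequence of the reduced groups $\rH_*(LX)=\ker\varepsilon$ and $\rH_*^{S^1}(LX)=\ker\kappa$. On the summand $H_*(BS^1)$, the map $\Mk$ vanishes for degree reasons. By naturality, $\kappa p_*=\varepsilon$.

Suppose that $X$ is simply-connected of finite type and that $\K$ has characteristic zero. Let $\Omega$ be the minimal model of $X$ over $\K$. It may be used in place of the polynomial de Rham algebra, since the homologies above are invariant under quasi-isomorphisms. Jones' isomorphisms
\[
\Theta_1\colon HH_{-*}(\Omega)\xrightarrow{\cong}H^*(LX)\quad\text{and}\quad
\Theta_2\colon HC^-_{-*}(\Omega)\xrightarrow{\cong}H^*_{S^1}(LX)
\]
are natural and identify \eqref{eq:Connes} with the dual of \eqref{eq:Gysin}; see \cite[Theorem A]{J} and \cite[Theorem B]{BFG}. Thus, with matching sign conventions, $S$, $\pi$ and $\beta$ are dual to $c$, $p_*$ and $\Mk$, respectively. We use this only to translate between the two settings.

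\subsection{Sullivan models}\label{sect:Sullivan}
This subsection is needed only for Theorem \ref{thm:weights} and Section \ref{sect:higher}. Let $(\wedge V,d)$ be the minimal model over $\Q$ of a simply-connected space, and put $\LL=\wedge(V\oplus\overline V)$ with $\overline V^n=V^{n+1}$. Define derivations $s$ and $\delta$ on $\LL$ by
\[
sv=\bar v,\qquad s\bar v=0,\qquad \delta v=dv,\qquad \delta\bar v=-s\,dv .
\]
By \cite[Theorem 2.4]{BV}, there is a quasi-isomorphism $(C(\wedge V),b)\to(\LL,\delta)$ which carries $B$ to $s$. Hence the reduced sequence \eqref{eq:Connes} can be computed from $\rL=\wedge^+(V\oplus\overline V)$, and $\rD$ is the map induced by $s$ on $H(\rL,\delta)$.

\section{Proofs of assertions}\label{sect:proofs}

The three theorems on the $S$-action and the reduction rest on one lemma.

\begin{lem}\label{lem:key}
Let
\[
D\xrightarrow{\ S\ }D\xrightarrow{\ \pi\ }E\xrightarrow{\ \beta\ }D\xrightarrow{\ S\ }D
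\]
be an exact sequence of graded modules and homogeneous maps, and put $\Delta=\pi\beta$. Suppose that $S$ has degree $-2$ and that $D$ is bounded above or bounded below. Then $\ker\Delta=\im\Delta$ if and only if $S=0$. In this case, $\pi$ and $\beta$ induce isomorphisms $D\cong\ker\Delta$ and $E/\im\Delta\cong D$.
\end{lem}

\begin{proof}
If $S=0$, then $\pi$ is injective and $\beta$ is surjective. Hence $\ker\Delta=\ker\beta=\im\pi=\im\Delta$, and the two isomorphisms follow. Conversely, assume that $\ker\Delta=\im\Delta$, and let $x\in D_n$.

If $D$ is bounded above, we may assume by descending induction that $S$ vanishes on $D_{n+2}$. Since $\Delta\pi x=\pi\beta\pi x=0$, we can write $\pi x=\pi\beta y$. Then $x-\beta y\in\ker\pi\cap D_n=S(D_{n+2})=0$, and so $Sx=S\beta y=0$.

If $D$ is bounded below, we may assume by ascending induction that $S$ vanishes on $D_{n-2}$. Then $S(Sx)=0$, so we can write $Sx=\beta y$. Since $\Delta y=\pi Sx=0$, we have $y=\pi\beta z$ for some $z$, and so $Sx=\beta\pi\beta z=0$.
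\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV-S}]
For (i), apply Lemma \ref{lem:key} to the reduced sequence \eqref{eq:Connes}, where $D=\rHC{}^-_*(\Omega)$ vanishes in positive degrees. For (ii), apply it to the reduced sequence \eqref{eq:Gysin}, with $(c,\Mk,p_*)$ in the role of $(S,\pi,\beta)$. Here $D=\rH_*^{S^1}(LX)$ vanishes in negative degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:key}, the map $\beta=B_{HC}\circ I$ induces an isomorphism $\rHH_*/\im\rD\to\rHC{}^-_*$. As $u$ acts by zero on $\rHC{}^-_*$, we have $\rHC{}^{\per}_*=0$ by \eqref{eq:facts}. So the reduced map $B_{HC}$ is bijective by \eqref{eq:per}, and therefore $I$ induces an isomorphism $\rHH_*/\im\rD\to\rHC_*$.

We now have $\Xi([a],f)=\beta a+f$. Since $\pi(f)=f(0)$ and $\beta(1)=0$, it follows that
\[
\pi\circ\Xi=\Delta^+\qquad\text{and}\qquad \Xi\circ q=\beta .
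\]
The outer squares in (i) and (ii) are these two identities and their tensor squares. No signs arise, because $\Xi$ has degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brackets}]
By Lemma \ref{lem:key}, the map $\Mk$ sends $\rH_*^{S^1}(LM)$ isomorphically onto $\ker\rD'$. The map $\Phi$ is the direct sum of this isomorphism and the identity of $H_*(BS^1)$. Moreover,
\[
\Phi\circ p_*=(\Mk p_*,\kappa p_*)=(\Delta',\varepsilon).
\]
Applying $\Phi$ to \eqref{eq:bracket} gives \eqref{eq:reduction}.

For the last assertion, we use Section \ref{sect:Gysin}. The operators $\rD$ and $\rD'$ are dual to each other, so one is exact if and only if the other is. Exactness is also unaffected by extending scalars from $\Q$ to $\K$. The two components of $\Xi$ are $\beta$ and the inclusion of $\K[u]=H^*(BS^1)$, and their duals are $\Mk$ and $\kappa$.
\end{proof}

The derivation $e$ in the next proof and its Cartan formula are those of \cite{KNWY}, where they are adapted from \cite[Proposition 5]{VP}; see also \cite{KNWY2}. Our only change is to let $e$ act directly on the Hochschild homology, so that cyclic homology does not enter.

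\begin{proof}[Proof of Theorem \ref{thm:weights}]
Give $\bar v$ the weight of $v$, so that $\delta$ and $s$ preserve weights. Let $e$ be the derivation of $\LL$ of degree $+1$ with $ev=0$ and $e\bar v=\wt(v)v$. The derivation $es+se$ multiplies each generator by its weight, and hence does the same to every weight-homogeneous element. The derivation $\delta e+e\delta$ vanishes on $V$, and on $\overline V$ as well:
\[
(\delta e+e\delta)\bar v=\wt(v)\,dv-es\,dv=\wt(v)\,dv-(es+se)\,dv=0 .
\]
Thus $e$ acts on $H(\rL,\delta)$, where all weights are positive. If a class $x$ of weight $w$ satisfies $sx=0$, then $x=s(ex)/w$. Therefore $\ker\rD=\im\rD$.
\end{proof}

\section{The string bracket for a product of spheres}\label{sect:example}

We show that the second component of \eqref{eq:reduction} can be nonzero.

\begin{ex}\label{ex:spheres}
Let $M=S^3\times S^3$ and $\K=\Q$. The minimal model has zero differential, so $M$ is BV-exact by Theorem \ref{thm:weights}. Let $x,y\in H_3(LM)$ be the classes of the two factors, embedded as constant loops. On classes of constant loops, $\Delta'$ vanishes and $\bullet$ is the intersection product \cite[Section 3]{CS}. Hence $x,y\in\ker\rD'$ and $x\bullet y=\pm[\mathrm{pt}]$. For $a=\Phi^{-1}(x,0)$ and $b=\Phi^{-1}(y,0)$, we obtain
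\[
\Phi[a,b]=(0,\pm1),\qquad\text{whereas}\qquad \{x,y\}=\pm\Delta'[\mathrm{pt}]=0 .
\]
So the identification of the string bracket with the loop bracket must be understood modulo the class of a point.
\end{ex}

\section{Derived couples and $r$-BV-exactness}\label{sect:higher}

Let $X$ be a simply-connected space with minimal model $(\wedge V,d)$. We keep the notation of Section \ref{sect:Sullivan} and write $\rL^{(p)}$ for the part of $\rL$ of word length $p$ in $\overline V$. Filter the complex
\[
{\mathcal K}=\Bigl(\bigoplus_{p\geq0}\rL^{(p)}u^p,\ \delta+us\Bigr)
\]
by the powers of $u$. Following \cite[Definition 7.11]{KNWY}, we call $X$ {\it $r$-BV-exact} if the term $E_{r+1}({\mathcal K})$ of the associated spectral sequence vanishes. The next result is \cite[Theorem 7.10]{KNWY}.

\begin{thm}
For $r\geq1$, the space $X$ is $r$-BV-exact if and only if $S^r=0$ on $D=\rHC{}^-_*(\wedge V)$.
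\end{thm}

\begin{proof}
Filter $\rL[u,u^{-1}]$ by $F^p=u^p\rL[u]$. This filtered complex is the direct sum of the shifted copies $u^N{\mathcal K}$ for $N\in\Z$. So its $E_{r+1}$-term vanishes if and only if that of ${\mathcal K}$ does.

For every $p$, multiplication by $u^{-p}$ identifies the long exact sequence of the pair $(F^p,F^{p+1})$ with the reduced sequence \eqref{eq:Connes}. Hence every column of the $E_{r+1}$-term is a copy of the module $E^{(r)}$ in the $r$th derived couple of that sequence,
\[
S^rD\xrightarrow{\ S\ }S^rD\longrightarrow E^{(r)}\longrightarrow S^rD ,
\]
which is exact; see \cite[Section 2.2]{Mc}. If $S^rD=0$, then $E^{(r)}=0$. Conversely, if $E^{(r)}=0$, then $S$ maps $S^rD$ onto itself. Since $S$ lowers the degree and $S^rD$ is bounded above, this forces $S^rD=0$.
\end{proof}

\end{document}
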